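# The neutral Poincaré problem with VMO coefficients: sharp $W^{2,p}$ estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove $W^{2,p}$ regularity for the oblique derivative problem with a neutral, non-trapping vector field, which may be tangent to the boundary on a set of positive measure. The principal coefficients are only VMO up to the tangency set, the boundary is only $C^{1,1}$, and no derivative of the right-hand side is required. For right-hand sides in $L^q$ we determine the exact loss of integrability.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a bounded $C^{1,1}$ domain with outer normal $\nu$, and let $d=\operatorname{dist}(\cdot,\partial\Omega)$. We study strong solutions of
$$
\mathcal Lu:=a:D^2u+b\cdot Du+b_0u=f\ \text{ in }\Omega,\qquad \ell\cdot Du+\sigma u=\varphi\ \text{ on }\partial\Omega. \tag{1.1}
$$
Put $\gamma=\ell\cdot\nu$ and $\mathcal E=\{\gamma=0\}\subset\partial\Omega$. Our standing hypotheses are the following.

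- **(A)** The matrix $a$ is symmetric, bounded, uniformly elliptic and in $VMO(\Omega)$. The coefficients $b,b_0$ are bounded.
- **(B)** $\ell$ and $\sigma$ are Lipschitz, and $\gamma\ge0$. In a bounded open neighbourhood $\mathcal N\subset\mathbb R^n$ of $\mathcal E$, they are restrictions of a $C^{1,1}$ field $L$ and a $C^{1,1}$ function $\sigma$.
- **(C)** No complete forward or backward trajectory of $L$ lies in $\mathcal E$.

For an integer $k\ge1$ we say that $(H_k)$ holds if $\partial\Omega\cap\mathcal N\in C^{k,1}$ and $L\in C^{k-1,1}$. Thus $(H_1)$ always holds. The order of contact of $\ell$ with $\partial\Omega$ is never restricted. We write
$$\Phi^p=W^{1-1/p,p}(\partial\Omega)\cap W^{2-1/p,p}(\partial\Omega\cap\mathcal N).$$

### Previous results

If $\mathcal E=\emptyset$, the $W^{2,p}$ theory for VMO coefficients is due to Di Fazio and Palagachev [DP]; see Dong and Li [DL] for rougher domains.

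For tangential fields, Guan and Sawyer obtained precise $L^p$-Sobolev estimates for smooth data [GS1], and for Hölder coefficients with fields of finite type [GS2]. Winzell [W] treated infinite order of contact in Hölder spaces, with $C^{1,\alpha}$ coefficients.

For rough coefficients and arbitrary order of contact, the best result I know is Palagachev's [P1, Theorem 1], which extends [MPV]; uniqueness and the Fredholm property are in [P2]. It states that a $W^{2,p_0}$ solution, $p_0>1$, lies in $W^{2,p}$ and satisfies an a priori estimate, provided that $\varphi\in\Phi^p$, $f\in L^p$, and, in addition to (A)–(C):

1. $a$ is Lipschitz near $\mathcal E$, or at least has a bounded derivative along $L$;
2. $\partial\Omega$ is $C^{2,1}$ near $\mathcal E$;
3. $\partial f/\partial L\in L^p(\Omega\cap\mathcal N)$.

The proof differentiates the equation along $L$. We remove assumptions 1 and 2, and replace 3 by a weaker condition on the size of $f$ alone.

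### Results

Let $\psi_t$ be the flow of $L$. Fix an open set $\mathcal N_0\supset\mathcal E$ and $t_*>0$ such that $\psi_t(\overline{\mathcal N_0})\subset\mathcal N$ for $|t|\le2t_*$. Extend $f$ by zero outside $\Omega$ and put
$$
f^*(x)=\operatorname*{ess\,sup}_{|t|<t_*}|f(\psi_tx)|,\qquad \|f\|_{\mathcal X^p}=\|f\|_{L^p(\Omega)}+\|f^*\|_{L^p(\mathcal N_0)}.
$$
We check in §4 that
$$\|f\|_{\mathcal X^p}\le C\big(\|f\|_{L^p(\Omega)}+\|\partial f/\partial L\|_{L^p(\Omega\cap\mathcal N)}\big). \tag{1.2}$$

**Theorem 1.** Assume (A)–(C) and $(H_k)$. Let $p_0,p\in(1,\infty)$ and $\frac{k+2}{k+1}\,p<q<\infty$. Let $u\in W^{2,p_0}(\Omega)$ solve (1.1) with $\varphi\in\Phi^p$ and $f=f_1+f_2$, where $f_1\in\mathcal X^p$ and $f_2\in L^q(\Omega)$. Then $u\in W^{2,p}(\Omega)$, and
$$
\|u\|_{W^{2,p}}\le C\big(\|f_1\|_{\mathcal X^p}+\|f_2\|_{L^q}+\|\varphi\|_{\Phi^p}+\|u\|_{L^1}\big),
$$
with $C$ independent of $u,f_1,f_2,\varphi$.

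By (1.2), the case $k=1$, $f_2=0$ already contains Palagachev's theorem. The case $f_1=0$ shows that $f\in L^q$ suffices when $q>3p/2$. Under Palagachev's geometric hypotheses $q>4p/3$ suffices. If $\partial\Omega$ and $L$ are smooth near $\mathcal E$, every $q>p$ suffices.

In a suitable weighted space there is no loss. Extend $\gamma$ to a nonnegative Lipschitz function on $\overline\Omega$ and set
$$w_k=\min\{1,(\gamma+d)\,d^{-k/(k+1)}\}.$$
This weight is comparable to $1$ away from $\mathcal E$, and $c\,d^{1/(k+1)}\le w_k\le1$.

**Theorem 2.** Assume (A)–(C) and $(H_k)$, and let $p_0,q\in(1,\infty)$. Every solution $u\in W^{2,p_0}(\Omega)$ of (1.1) satisfies
$$
\|u\|_{W^{1,q}}+\|D^2u\|_{L^q(w_k\,dx)}\le C\big(\|f\|_{L^q(w_k\,dx)}+\|\varphi\|_{\Phi^q}+\|u\|_{L^1}\big).
$$
In particular,
$$\int_\Omega d^{1/(k+1)}|D^2u|^q\le C\big(\|f\|_{L^q}+\|\varphi\|_{\Phi^q}+\|u\|_{L^1}\big)^q. \tag{1.3}$$

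**Corollary 3.** If also $b_0\le0$ and $\sigma>0$, then (1.1) has a unique solution in $W^{2,p}(\Omega)$ for all data as in Theorem 1.

These results are sharp, already for $\mathcal L=\Delta$ and $\sigma=0$.

**Theorem 4.** For each $k\ge1$ there are $\Omega$ and $\ell$ satisfying (B), (C) and $(H_k)$ for which:

- (a) the regularity assertion of Theorem 1 fails at $q=\frac{k+2}{k+1}p$, for every $p$;
- (b) the exponent $1/(k+1)$ in (1.3) cannot be decreased;
- (c) the supremum defining $f^*$ cannot be replaced by an $L^r$ norm in $t$ with $r<\infty$.

Moreover, for every $\beta<1$, Theorem 1 fails for large $p$ if $L$ is only $C^{1,\beta}$.

### Method and tools

We never differentiate the equation. Instead we prove a pointwise inequality between local averages of $|D^2u|$ and $|f|$. It involves one explicit positive integral operator, whose supersolutions then give the estimates.

Several ingredients are borrowed. Reduction to an evolution equation on the boundary is classical for smooth data [H, GS1]. The corrected unknown in Step 4 below is a form of Alinhac's good unknown [A]. We use Whitney averages as in [BM], cutoffs constant along the flow as in [P1], and a lifting of $\varphi$ by integration along the field as in [DL].

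Write $\langle v\rangle_{s,B}=(|B|^{-1}\int_B|v|^s)^{1/s}$. We use two known results for matrices satisfying (A). In both, $1<s\le q<\infty$.

**Interior regularity** ([CFL], with scaling and interpolation). If $R\le1$, $v\in W^{2,s}(B_R)$ and $a:D^2v\in L^q(B_R)$, then
$$
\langle D^2v\rangle_{q,B_{R/2}}\le C\Big(\langle a:D^2v\rangle_{q,B_R}+R^{-2}\inf_{P\text{ affine}}\langle v-P\rangle_{1,B_R}\Big). \tag{1.4}
$$

**Regular oblique problems** [DP]. If $\tilde\ell$ is Lipschitz, $\tilde\ell\cdot\nu>0$ on $\partial\Omega$ and $v\in W^{2,s}(\Omega)$, then
$$
\|v\|_{W^{2,q}}\le C\big(\|a:D^2v\|_{L^q}+\|\tilde\ell\cdot Dv\|_{W^{1-1/q,q}(\partial\Omega)}+\|v\|_{W^{1,q}}\big). \tag{1.5}
$$

Throughout the paper, an estimate includes the assertion that its left side is finite whenever its right side is.

## 2. A pointwise inequality in the half-space

Let $H=\{x=(x',z):z>0\}$, where $x'=(t,y)\in\mathbb R\times\mathbb R^{n-2}$. Fix $T>0$, a symmetric bounded uniformly elliptic matrix $a\in VMO(H)$, and $h\in W^{2,\infty}(\mathbb R^{n-1})$ with $h_t\ge0$. In §§2–3 we write $\gamma=h_t$.

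Fix $s>1$. We call $u\in W^{2,s}(H)$ *$z_0$-admissible* if
$$
u_t=\gamma u_z\ \text{ on }\{z=0\},\qquad \operatorname{supp}u\subset\{|x'|\le T,\ z+\gamma(x')\le z_0\}.
$$
For such $u$ put
$$
\mathfrak f=|a:D^2u|+|Du|,\qquad W_x=B(x,z/4),
$$
$$
m(x)=\langle D^2u\rangle_{s,W_x},\qquad F(x)=\langle\mathfrak f\rangle_{s,B(x,z/2)}.
$$
Let $0<c\le1/2$. If a weight $\Theta$ is uniformly comparable to a constant on each ball $B(x,cz)$, Fubini's theorem gives
$$
\int_H\Theta|v|\approx\int_H\Theta(x)\langle v\rangle_{1,B(x,cz)}\,dx. \tag{2.1}
$$
This applies to $\gamma+\kappa z$, uniformly for $\kappa\ge1$.

A second point of $H$ is denoted by $\bar x=(\bar t,\bar y,\bar z)$, and $\bar\gamma=\gamma(\bar x')$. Set $\pi(x')=(y,h(x'))$ and
$$
\rho_1=z+\bar z+|x'-\bar x'|,\qquad \rho_2=z+\bar z+|\pi(x')-\pi(\bar x')|.
$$
For $0<\varepsilon<1/2$ and $\kappa\ge1$, let $\mathcal K$ be the integral operator on $H$ with kernel $K_1+K_2$, where
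$$
K_1(x,\bar x)=\frac{\bar z}{\rho_1^{n+1}}\Big(\frac{\rho_1^2}{z\bar z}\Big)^{\varepsilon},\qquad
K_2(x,\bar x)=e^{-\kappa|t-\bar t|}\,\frac{\bar\gamma+\kappa\bar z}{\rho_2^{n}}\Big(\frac{\rho_2}{\bar z}\Big)^{\varepsilon}.
$$

**Proposition 5.** There is $C_0$, independent of $\kappa$, with the following property. For each $\kappa\ge1$ there is $z_0>0$ such that, for every $z_0$-admissible $u$, the functions $\tilde m=e^{-\kappa t}m$ and $\tilde F=e^{-\kappa t}F$ satisfy
$$
\tilde m\le C_0\big(\tilde F+\mathcal K\tilde F+\kappa^{-1}\mathcal K\tilde m\big).
$$

*Proof.* Implicit constants are independent of $u,\kappa,z_0$. Put $J=F+m/\kappa$ and $g=u|_{z=0}$. For small $z_0$, the support of $J$ lies in
$$\Sigma=\{|x'|\le T+1,\ z\le2z_0,\ \gamma\le1/\kappa\}.$$
It suffices to prove the inequality on $\Sigma$.

**Step 1: freezing the coefficients.** Let $A(x)$ be the mean of $a$ over $W_x$. For a constant matrix $A$ write $f_A=A:D^2u$. If $z_0$ is small, then for all $x,\bar x\in H$,
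$$
\langle f_{A(x)}\rangle_{1,W_{\bar x}}\lesssim\Big(\frac{\rho_1^2}{z\bar z}\Big)^{\varepsilon/2}J(\bar x). \tag{2.2}
$$
By Hölder's inequality, this follows once we know that
$$\langle a-A(x)\rangle_{s',W_{\bar x}}\le\kappa^{-1}\big(\rho_1^2/(z\bar z)\big)^{\varepsilon/2}\qquad\text{for }\bar z\le2z_0.$$
If $\rho_1\le R_0$, compare both balls with a ball of radius comparable to $\rho_1$ by successive doubling. This bounds the left side by $\omega(R_0)\big(1+\log(\rho_1^2/(z\bar z))\big)$, where $\omega(R_0)\to0$ as $R_0\to0$. Fix $R_0$ small in terms of $\kappa$. If $\rho_1>R_0$, then $\rho_1^2/(z\bar z)\ge R_0/(2z_0)$, and the boundedness of $a$ suffices for small $z_0$.

**Step 2: averages at scale $r$.** For $x'\in\mathbb R^{n-1}$ and $r>0$, put $E=1+|\bar x-(x',0)|/r$ and $N=n+3$. Define
$$
\begin{aligned}
M_r(x')&=r^{-n-1}\int_H\bar z\,m(\bar x)\,E^{-N-2}\,d\bar x,\\
P_r(x')&=r^{-n-1}\int_H\bar z\,J(\bar x)\,E^{-N-1}\,d\bar x,\\
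Q_r(x')&=r^{-n-1}\int_H(\bar\gamma+\kappa\bar z)J(\bar x)\,(1+r/\bar z)^{\varepsilon/2}E^{-N}\,d\bar x.
\end{aligned}
$$
We have $m\le\kappa J$, $\gamma m\le J$, $\bar z\le rE$ and $\gamma(x')\le\bar\gamma+CrE$. Hence
$$
M_r\le Q_r,\qquad \gamma M_r\lesssim P_r+rQ_r,\qquad \gamma P_r\lesssim rQ_r. \tag{2.3}
$$

Let $\mathbf v(x')$ be the average of $Du$ against a fixed smooth bump, translated and dilated to $W_{(x',r)}$. Let $v$ be its $z$-component. By (2.1),
$$
|v|\lesssim P_r,\qquad|\partial_tv|\lesssim M_r. \tag{2.4}
$$
On $Z_R=\{|\bar x'-x'|<R,\ 0<\bar z<R\}$ we have
$$\inf_{\mathbf c}\int_{Z_R}|Du-\mathbf c|\lesssim\int_{Z_R}\bar z|D^2u|.$$
To see this, apply Poincaré's inequality on the upper half of $Z_R$ and integrate downwards in $\bar z$. For $R\ge2r$, replacing the best constant by $\mathbf v(x')$ costs a factor $C(R/r)^n$. Summing over dyadic $R$ gives
$$
r^{1-n}\int_H|Du-\mathbf v(x')|\,E^{-N-n-2}\,d\bar x\lesssim r^2M_r(x'). \tag{2.5}
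$$

Let $\xi=(\tau,\eta)$ be dual to $(t,y)$. For $\phi\in C_c^\infty(\mathbb R^{n-1}\setminus\{0\})$, let $\phi_r$ be the Fourier multiplier with symbol $\phi(r\xi)$. The estimates below are uniform over *bounded families* of $\phi$, meaning families with supports in a fixed compact set avoiding $0$ and with each derivative uniformly bounded. We have
$$
|\phi_r\gamma|\lesssim r,\qquad|\phi_rh|\lesssim r^2,\qquad|\phi_rg|\lesssim r^2M_r. \tag{2.6}
$$
The first two bounds follow from the vanishing moments of the kernel. For the third, put $\phi^j=-i\xi_j\phi/|\xi|^2$. Then
$$
\phi_rg=-\int_0^\infty\partial_z\big(e^{-z/r}\phi_ru\big)\,dz=\int_0^\infty e^{-z/r}\Big(\sum_{j<n}\phi^j_rD_ju-\phi_ru_z\Big)dz.
$$
These multipliers annihilate constants, so (2.5) applies.

**Step 3: the equation on the boundary.** After Fourier transformation in $x'$, the operator $A:D^2$ factors as
$$A^{nn}\big(\partial_z-\overline{\lambda_A(\xi)}\big)\big(\partial_z+\lambda_A(\xi)\big).$$
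Here $\lambda_A$ is smooth away from $0$ and homogeneous of degree one, and $\operatorname{Re}\lambda_A\ge c|\xi|$, uniformly in $A$. Let $\Lambda_A$ be the multiplier with symbol $\lambda_A$. We claim that at each $x'$, with $A=A(x',r)$,
$$
\partial_t\phi_rg=v\,\phi_r\gamma-\gamma\,\Lambda_A\phi_rg+O(r^2Q_r). \tag{2.7}
$$

Fix $x'$. Let $\Psi(\bar x)$ be the convolution kernel of the symbol $\phi(r\xi)\exp(-\bar z\,\overline{\lambda_A(\xi)})$, evaluated at $x'-\bar x'$. For every $N'$ we have $|\Psi|+r|D\Psi|\lesssim r^{1-n}E^{-N'}$. The factorization gives
$$
\phi_r(u_z+\Lambda_Ag)(x')=-\frac1{A^{nn}}\int_H\Psi f_A,
$$
first for smooth compactly supported functions and then by density.

Put $\gamma^\circ=\bar\gamma-\gamma(x')$ and $v=v(x')$. By the boundary condition,
$$
\partial_t\phi_rg=\phi_r(\gamma u_z)=v\,\phi_r\gamma+\gamma(x')\,\phi_ru_z+\int_{\partial H}\gamma^\circ\Psi\,(u_z-v).
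$$
The last integral equals
$$-\int_H\gamma^\circ\Psi u_{zz}-\int_H\gamma^\circ\Psi_z(u_z-v).$$
Now $u_{zz}-f_A/A^{nn}$ is a linear combination of tangential derivatives of $Du-\mathbf v(x')$. Integrate these by parts, and use $|D(\gamma^\circ\Psi)|\lesssim r^{1-n}E^{-N'}$ together with (2.5). The boundary integral is therefore
$$-\frac1{A^{nn}}\int_H\gamma^\circ\Psi f_A+O(r^2M_r).$$
The two terms containing $f_A$ add up to $-(A^{nn})^{-1}\int_H\bar\gamma\Psi f_A$. This is $O(r^2Q_r)$ by (2.1) and (2.2), which proves (2.7).

By homogeneity and (2.6), $|\Lambda_A\phi_rg|\lesssim rM_r$. Thus (2.3), (2.4), (2.6) and (2.7) also give
$$
|\partial_t\phi_rg|\lesssim rP_r+r^2Q_r,\qquad \gamma\,|\partial_t\phi_rg|\lesssim r^2Q_r. \tag{2.8}
$$

**Step 4: integration in $t$.** Suppose that $\operatorname{supp}\phi$ lies in $\{\tau\ne0\}$ or in $\{\eta\ne0\}$. We show that, for some $c>0$,
$$
r^{-2}|\phi_rg|\lesssim P_r+I_r,\qquad I_r(t,y):=\int_{-\infty}^te^{-c(h(t,y)-h(t',y))/r}\,Q_r(t',y)\,dt'. \tag{2.9}
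$$

In the first case $\phi_r=r\partial_t(\phi/i\tau)_r$, so (2.8) gives the bound $P_r+rQ_r$. Integrating only over $t-r<t'<t$ shows that $rQ_r\lesssim I_r$.

In the second case fix $(t_0,y)$. Let $A_t=A(t,y,r)$, and let $\Lambda^0_t$ be the multiplier with symbol $\lambda_{A_t}(0,\eta)$. For $t\le t_0$ define
$$
\phi^{(t)}(\xi)=\phi(\xi)\exp\Big(-\frac1r\int_t^{t_0}\gamma(t',y)\,\lambda_{A_{t'}}(0,\eta)\,dt'\Big).
$$
Since $\gamma=h_t\ge0$ and $|\eta|$ is bounded below on $\operatorname{supp}\phi$, the functions $e^{c(h(t_0,y)-h(t,y))/r}\phi^{(t)}$ form a bounded family for small $c$. Consider
$$
U(t)=\big(\phi^{(t)}_rg-v\,\phi^{(t)}_rh\big)(t,y).
$$
We have $\frac d{dt}\phi^{(t)}_r=\gamma\Lambda^0_t\phi^{(t)}_r$. Differentiate $U$ and use (2.7). Because $h_t=\gamma$, the terms $v\,\phi^{(t)}_r\gamma$ cancel, and
$$
U'=\gamma(\Lambda^0_t-\Lambda_{A_t})\phi^{(t)}_rg-v_t\,\phi^{(t)}_rh-\gamma v\,\Lambda^0_t\phi^{(t)}_rh+O\big(e^{-c(h(t_0,y)-h(t,y))/r}\,r^2Q_r\big).
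$$
Each of the three explicit terms obeys the same bound as the error term. For the second and third, use (2.3), (2.4) and (2.6). For the first, note that $(\lambda_A(0,\eta)-\lambda_A(\tau,\eta))/(i\tau)$ is smooth and homogeneous of degree zero on $\{\eta\ne0\}$. So the second estimate in (2.8) applies.

Finally, $U(t)\to0$ as $t\to-\infty$, since $u$ has compact support. Also $|v\,\phi_rh|\lesssim r^2P_r$. Integrating $U'$ proves (2.9).

**Step 5: return to the interior.** Fix $x\in\Sigma$ and $A=A(x)$. Write $u$ as the sum of the Dirichlet Green potential of $f_A$ in $H$ and the Poisson extension $u_g=e^{-z\Lambda_A}g$.

The reflection formula for the Green function $G_A$ gives two bounds:

- if $\bar x\notin B(x,3z/4)$, then $|D^2G_A(\cdot,\bar x)|\lesssim\bar z\rho_1^{-n-1}$ on $B(x,z/2)$;
- if $\bar x\in B(x,3z/4)$, then $z^{-2}\langle G_A(\cdot,\bar x)\rangle_{1,B(x,z/2)}\lesssim z^{-n}\approx\bar z\rho_1^{-n-1}$.

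Hence (1.4) yields
$$
m(x)\lesssim F(x)+\int_H\bar z\rho_1^{-n-1}|f_A|\,d\bar x+\sup_{B(x,z/2)}|D^2u_g|. \tag{2.10}
$$

Take a dyadic partition of unity in $\xi$, and split its generating function into two pieces of the types in Step 4. Let $g_r$, $r\in2^{\mathbb Z}$, be the dyadic pieces of $g$. The frequency-localized Poisson kernel decays rapidly, so for every $N'$,
$$
\sup_{B(x,z/2)}|D^2u_g|\lesssim\sum_r\int_{\mathbb R^{n-1}}r^{1-n}\Big(1+\frac{|x-(x'',0)|}r\Big)^{-N'}r^{-2}|g_r(x'')|\,dx''.
$$
Insert (2.9). The terms $P_r$ contribute at most a constant times
$$\sum_rr^{-n-1}\int_H\bar zJ\,(1+\rho_1/r)^{-N}\,d\bar x\lesssim\int_H\bar z\rho_1^{-n-1}J\,d\bar x.$$

For the terms $I_r$, put $\rho_3(x,\bar x)=\rho_2+(\bar t-t)_+$. For $t'\le t$ we have
$$\rho_3((t,y,0),\bar x)\lesssim|\bar x-(t',y,0)|+h(t,y)-h(t',y).$$
Reserving a factor $E^{-2}$ for the integration in $t'$, we get
$$
I_r(x'')\lesssim r^{-n}\int_H(\bar\gamma+\kappa\bar z)J\,\Big(1+\frac r{\bar z}\Big)^{\varepsilon/2}\Big(1+\frac{\rho_3((x'',0),\bar x)}r\Big)^{-n-1}d\bar x.
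$$
Since $\rho_3$ is Lipschitz in its first argument, integration in $x''$ replaces $(x'',0)$ by $x$. Now sum over $r$, and use (2.1) and (2.2) for the integral in (2.10). The result is
$$
m(x)\lesssim F(x)+\int_H\bigg[\frac{\bar z}{\rho_1^{n+1}}\Big(\frac{\rho_1^2}{z\bar z}\Big)^{\varepsilon/2}+\frac{\bar\gamma+\kappa\bar z}{\rho_3^{n}}\Big(\frac{\rho_3}{\bar z}\Big)^{\varepsilon/2}\bigg]J(\bar x)\,d\bar x. \tag{2.11}
$$

**Step 6: the exponential weight.** For $x,\bar x\in\Sigma$ put $l=(\bar t-t)_+\le2T+2$. Then $e^{\kappa(\bar t-t)}=e^{-\kappa|t-\bar t|}e^{2\kappa l}$. For small $z_0$,
$$e^{2\kappa l}\le e^2(1+l/\bar z)^{\varepsilon/2}\le e^2\big(\min(\rho_1,\rho_3)/\bar z\big)^{\varepsilon/2}.$$
The first inequality is trivial if $l\le1/\kappa$, and otherwise follows from $l/\bar z\ge1/(2\kappa z_0)$. Multiply (2.11) by $e^{-\kappa t}$ and use $\rho_3\ge\rho_2$. ∎

## 3. Estimates in the half-space

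Let $\theta=k/(k+1)$. Assume that, for all $t,y,l$,
$$
|h(t+l,y)-h(t,y)|\ge c|l|\gamma(t,y)-C|l|^{k+1}. \tag{3.1}
$$
This holds whenever $\gamma$ is comparable to a nonnegative function with bounded $k$-th derivative in $t$. Indeed, the Taylor polynomial $P$ of that function, of degree $k-1$, satisfies $\big|\int_0^l|P|\big|\ge c|l||P(0)|$. In particular, (3.1) always holds for $k=1$.

For $Y\in\mathbb R^{n-1}$ put
$$
w=\min\{1,(\gamma+\kappa z)z^{-\theta}\},\qquad S_Y(x)=z^{-\alpha}\big(z+|\pi(x')-Y|\big)^{1-n+\alpha}.
$$

**Lemma 6.** Let $\varepsilon<\alpha<1-\theta-\varepsilon$. Uniformly in $\kappa\ge1$ and $Y$,
$$
\text{(a) }\ \mathcal Kz^{-\alpha}\lesssim z^{-\alpha},\qquad\text{(b) }\ \mathcal KS_Y\lesssim S_Y,\qquad\text{(c) }\ \mathcal K^*(wz^{-\alpha})\lesssim wz^{-\alpha}.
$$

*Proof.* Below, sums over $R$ are dyadic. Since $\gamma=h_t\ge0$, for fixed $x,\bar y,\bar z$ we have
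$$
\int_{\{\bar t:\ \rho_2\le R\}}e^{-\kappa|t-\bar t|}(\bar\gamma+\kappa\bar z)\,d\bar t\le4R. \tag{3.2}
$$
Also
$$
K_1+K_2\lesssim\sum_{R\ge z}R^{-n}\Big(\frac{R^2}{z\bar z}\Big)^{\varepsilon}\mu_R,
$$
where
$$
\mu_R=\frac{\bar z}R\mathbf 1_{\rho_1\le R}+e^{-\kappa|t-\bar t|}(\bar\gamma+\kappa\bar z)\mathbf 1_{\rho_2\le R}.
$$

(a) By (3.2), $\int\mu_R\bar z^{-\varepsilon-\alpha}d\bar x\lesssim R^{n-\varepsilon-\alpha}$. It remains to note that $\sum_{R\ge z}(R/z)^\varepsilon R^{-\alpha}\lesssim z^{-\alpha}$.

(b) Put $\varrho(x)=z+|\pi(x')-Y|$. By the same summation, it suffices to show
$$
\int\mu_R\,\bar z^{-\varepsilon}S_Y(\bar x)\,d\bar x\lesssim R^{n-\varepsilon-\alpha}\varrho(x)^{1-n+\alpha}.
$$
If $R\le c\varrho(x)$ with $c$ small, then $\varrho(\bar x)\approx\varrho(x)$ on the support of $\mu_R$, and the computation in (a) applies.

If $R>c\varrho(x)$, it suffices to bound the integral by $CR^{1-\varepsilon}$. For the terms of $\mu_R$ containing $\bar z/R$ or $\kappa\bar z$, use $\int S_Y\,d\bar y\lesssim1/\bar z$ and then integrate in $\bar t$ and $\bar z$. For the term containing $\bar\gamma$, substitute $\bar Y=\pi(\bar x')$, so that $d\bar Y=\bar\gamma\,d\bar x'$. This term is at most
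$$
\int_0^R\bar z^{-\varepsilon-\alpha}\,d\bar z\int_{|\bar Y-Y|\le CR}|\bar Y-Y|^{1-n+\alpha}\,d\bar Y\lesssim R^{1-\varepsilon}.
$$

(c) Put $\Gamma=\bar\gamma+\kappa\bar z$. Since $\gamma+\kappa z\lesssim\Gamma\rho_1/\bar z$, we have $w(x)\lesssim w(\bar x)\,\rho_1\bar z^{\theta-1}z^{-\theta}$. Therefore
$$
\int K_1wz^{-\alpha}\,dx\lesssim w(\bar x)\,\bar z^{\theta-\varepsilon}\sum_{R\ge\bar z}R^{\varepsilon-\alpha-\theta}\lesssim w(\bar x)\bar z^{-\alpha}.
$$
For $K_2$ it suffices to prove that, for $R\ge\bar z$,
$$
X:=\Gamma\int_{\rho_2\le R}e^{-\kappa|t-\bar t|}\,wz^{-\alpha}\,dx\lesssim\min\{1,\Gamma\bar z^{-\theta}\}\,R^{n-\alpha}.
$$
Use $w\le(\gamma+\kappa z)z^{-\theta}$ and (3.2) with the two points exchanged. This gives $X\lesssim\Gamma R^{-\theta}R^{n-\alpha}$. So it remains to prove $X\lesssim R^{n-\alpha}$ when $\Gamma>2C_2R^\theta$, where $C_2$ is a large constant. As $w\le1$, this follows from
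$$
\Gamma\int_{\{t:\ \rho_2\le R\}}e^{-\kappa|t-\bar t|}\,dt\lesssim R. \tag{3.3}
$$

If $\kappa\bar z\ge\bar\gamma$, then (3.3) is immediate. Otherwise $\bar\gamma>C_2R^\theta$. The condition $\rho_2\le R$ implies $|h(t,\bar y)-h(\bar t,\bar y)|\le C'R$. On the other hand, (3.1) with $l=\pm C_1R/\bar\gamma$ gives
$$
|h(\bar t+l,\bar y)-h(\bar t,\bar y)|\ge\big(cC_1-C(C_1/C_2)^{k+1}\big)R>C'R,
$$
if first $C_1$ and then $C_2$ are chosen large. By monotonicity of $h$ in $t$, it follows that $|t-\bar t|\le C_1R/\bar\gamma$. This proves (3.3). ∎

**Proposition 7.** Assume (3.1), and let $1<s<q<\infty$. There is $z_0>0$ such that every $z_0$-admissible $u$ satisfies the following.

(i) With $w_0=\min\{1,(\gamma+z)z^{-\theta}\}$, we have $\|D^2u\|_{L^q(w_0)}\le C\|\mathfrak f\|_{L^q(w_0)}$.

(ii) Suppose that $s<p<\frac{k+1}{k+2}q$ and $\mathfrak f(x)\le G(y,z+h(x'))+f_2(x)$, with $G,f_2\ge0$. Then
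$$\|D^2u\|_{L^p(H)}\le C\big(\|G\|_{L^p(\mathbb R^{n-1})}+\|f_2\|_{L^q(H)}\big).$$

The constants $z_0,C$ depend only on $n,k,T$, the exponents, the ellipticity bounds and VMO modulus of $a$, $\|h\|_{W^{2,\infty}}$, and the constants in (3.1).

*Proof.* Take $\alpha=(1-\theta)/(2q)$ and $\varepsilon=\frac\alpha2\min\{1,s-1\}$. For $q_1\in\{s,q\}$, both $\alpha$ and $\alpha(q_1-1)$ are in the range of Lemma 6. For $V\ge0$, Hölder's inequality and (a) give
$$(\mathcal KV)^{q_1}\lesssim z^{-\alpha(q_1-1)}\,\mathcal K\big(V^{q_1}z^{\alpha(q_1-1)}\big).$$
Integrate against $w$ and use (c). This shows that $\mathcal K$ is bounded on $L^s(w)$ and on $L^q(w)$, uniformly in $\kappa$.

Fix $\kappa$ so large that these two operator norms and the constant in (b) are all at most $\kappa/(2C_0)$. Take $z_0$ from Proposition 5. From now on constants may depend on $\kappa$, so $w\approx w_0$, and $e^{\pm\kappa t}\approx1$ on $\Sigma$.

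We know that $\tilde m\in L^s(H)\subset L^s(w)$. So when Proposition 5 is iterated, the remainder tends to zero in $L^s(w)$. Hence, almost everywhere,
$$
\tilde m\le\mathcal R\tilde F,\qquad\mathcal R:=C_0\sum_{j\ge0}(C_0\mathcal K/\kappa)^j(1+\mathcal K). \tag{3.4}
$$
The operator $\mathcal R$ is positive, linear and bounded on $L^q(w)$, and $\mathcal RS_Y\lesssim S_Y$. Also, (1.4) and Poincaré's inequality give, for any finite $q_1\ge s$,
$$
\langle D^2u\rangle_{q_1,B(x,z/8)}\lesssim\langle\mathfrak f\rangle_{q_1,W_x}+m(x). \tag{3.5}
$$

(i) By Jensen's inequality and (2.1), $\|F\|_{L^q(w)}\lesssim\|\mathfrak f\|_{L^q(w)}$. Now apply (3.4), (3.5) and (2.1).

(ii) Let $G_0=(\mathsf M(G^s))^{1/s}$, where $\mathsf M$ is the Hardy–Littlewood maximal operator. Since $s<p$, we have $\|G_0\|_p\lesssim\|G\|_p$. The contribution of $G$ to $F(x)$ is at most
$$
C\langle G\rangle_{s,B(\pi(x'),Cz)}\lesssim\inf_{B(\pi(x'),z)}G_0\lesssim\int S_Y(x)G_0(Y)\,dY=:\mathcal SG_0(x).
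$$
By (3.4), $m\lesssim\mathcal SG_0+m_2$ on $\Sigma$, where $\|m_2\|_{L^q(w)}\lesssim\|f_2\|_q$.

On $\Sigma$ we have $w\gtrsim z^{1/(k+1)}$, and by assumption $\frac p{(k+1)(q-p)}<1$. Thus $w^{-p/(q-p)}$ is integrable on $\Sigma$. Hölder's inequality gives $\|m_2\|_{L^p(\Sigma)}\lesssim\|f_2\|_q$.

To estimate $\mathcal SG_0$, fix $t$ and make the measure-preserving substitution $Y=(\bar y,h(t,\bar y)+\bar z)$, with $\bar z\in\mathbb R$. Then
$$S_Y(x)\approx z^{-\alpha}(z+|\bar z|+|y-\bar y|)^{1-n+\alpha}.$$
Young's inequality in $y$ leaves the kernel $z^{-\alpha}(z+|\bar z|)^{\alpha-1}$, which is homogeneous of degree $-1$. By Minkowski's inequality it is bounded on $L^p$, because $\alpha<1/p$ gives $\int_0^\infty(1+r)^{\alpha-1}r^{-1/p}dr<\infty$. Hence $\|\mathcal SG_0\|_{L^p(\Sigma)}\lesssim\|G\|_p$.

We have bounded $\|m\|_p$. Now (3.5) and (2.1) finish the proof. ∎

## 4. Proofs of Theorems 1 and 2 and Corollary 3

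### Flow boxes

Let $\mathfrak d$ be a $C^{1,1}$ defining function of $\Omega$, positive inside. The Lipschitz function $L\cdot D\mathfrak d$ is nonpositive on $\partial\Omega\cap\mathcal N$. So $L\cdot D\mathfrak d\le C|\mathfrak d|$ locally in $\mathcal N$. By Gronwall's inequality, *the sign of $\mathfrak d$ is nonincreasing along trajectories*.

In particular, if $f^*(x)\neq0$, then $\{t\in(-2t_*,t_*):\psi_tx\in\Omega\}$ is an interval of length at least $t_*$. The one-dimensional Sobolev inequality on this interval, integrated over $x\in\mathcal N_0$, proves (1.2).

Let $x_0\in\mathcal E$. The times at which $\psi_tx_0\in\partial\Omega$ form an interval, and the corresponding arc lies in the compact set $\mathcal E$. By (C), the interval is a compact interval $[t_-,t_+]$, the arc is simple, and $L\ne0$ on it. Hence
$$(t,Y)\mapsto\psi_t(x_0+Y),\qquad Y\perp L(x_0),$$
is a $C^{1,1}$ diffeomorphism from a neighbourhood of $[t_-,t_+]\times\{0\}$ into $\mathcal N_0$. In these coordinates $L=\partial_t$.

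On the segment $\partial_t\mathfrak d=0$, so $D_Y\mathfrak d\ne0$ there. The sections $\{Y:\mathfrak d(t,Y)>0\}$ are nested. Their tangent half-spaces at $Y=0$ therefore coincide for all $t\in[t_-,t_+]$. After a rotation we may write $Y=(y,\zeta)$, with $\partial_\zeta\mathfrak d>0$ on the segment.

By the implicit function theorem, in a box around the segment,
$$
\Omega=\{\zeta>h(t,y)\},\qquad h\in C^{1,1},\qquad h_t=-\partial_t\mathfrak d/\partial_\zeta\mathfrak d\approx\ell\cdot\nu.
$$
Moreover, $h(t,0)<0$ for $t<t_-$ and $h(t,0)>0$ for $t>t_+$. Under $(H_k)$, $\ell\cdot\nu$ is a $C^{k-1,1}$ function of $(t,y)$.

Extend $h$ to $\mathbb R^{n-1}$ as $h(\vartheta_1(t),\vartheta_2(y))$. Here $\vartheta_1,\vartheta_2$ are smooth, have compactly supported derivatives, take values in compact subsets of the factors of the box, and equal the identity near $[t_-,t_+]$ and $0$ respectively. We also require $\vartheta_1'\ge0$. The extension satisfies (3.1), by the criterion stated after that formula. Shrink the box so that $h$ is unchanged on it.

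Put $z=\zeta-h(t,y)$. In the coordinates $(t,y,z)$, the field $L$ becomes $\partial_t-h_t\partial_z$. These $C^{1,1}$ changes of variables preserve (A). After shrinking the box once more, extend the transformed principal matrix to $H$ by interpolating with the identity through a cutoff. The setting of §§2–3 is now fixed, and Proposition 7 provides $z_0$.

### Localization

On the box, in the coordinates $(t,Y)$, write
$$[V]_p=\Big(\int\operatorname*{ess\,sup}_t|V(t,Y)|^p\,dY\Big)^{1/p}.$$
Covering the $t$-interval by intervals shorter than $t_*$ shows that $[f_1]_p\lesssim\|f_1\|_{\mathcal X^p}$.

Let $\omega=\exp\int_0^t\sigma\,dt'$, a positive $C^{1,1}$ function. Then $\partial_t(\omega u)=\omega\varphi$ on the boundary. Extend $\omega\varphi$ to a $W^{2,p}$ function $\varphi_1$ on the box, and set $u_1=\int_0^t\varphi_1\,dt'$. Then
$$\big[\,|u_1|+|Du_1|+|D^2u_1|\,\big]_p\lesssim\|\varphi\|_{\Phi^p}.$$
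For derivatives in $Y$ alone this is Hölder's inequality. The other derivatives are $\varphi_1$ and its first derivatives, and $[V]_p\lesssim\|V\|_{W^{1,p}}$.

Choose $\chi_1(t)$ equal to $1$ on $[t_--\delta,t_++\delta]$ and supported in $[t_--2\delta,t_++2\delta]$. Then choose $\chi_2(Y)$ equal to $1$ near $0$, with support so small that
$$h(t_--\delta,y)<\zeta<h(t_++\delta,y)\quad\text{on }\operatorname{supp}\chi_2.$$
By monotonicity of $h$, we have $\chi_1'\chi_2=0$ on $\partial\Omega$. Thus
$$U=\chi_1\chi_2(\omega u-u_1)$$
satisfies $L\cdot DU=0$ on the boundary. Both $z$ and $h_t$ vanish on the segment. So if $u\in W^{2,s}$ with $1<s<p$, and $\delta$ and $\operatorname{supp}\chi_2$ are small, then $U$ is $z_0$-admissible. Its function $\mathfrak f$ satisfies
$$
\mathfrak f\lesssim|f|+|u|+|Du|+|u_1|+|Du_1|+|D^2u_1|. \tag{4.1}
$$
Proposition 7 therefore controls $D^2u$ in a neighbourhood of $x_0$.

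Cover $\mathcal E$ by finitely many such neighbourhoods. Let $\chi_0$ be smooth, zero near $\mathcal E$, and equal to $1$ outside their union. Adding a nonnegative Lipschitz multiple of $\nu$ to $\ell$ gives a strictly oblique field $\tilde\ell$ that equals $\ell$ on $\operatorname{supp}\chi_0$. We apply (1.5) to $\chi_0u$, for which
$$\tilde\ell\cdot D(\chi_0u)=\chi_0(\varphi-\sigma u)+u\,\ell\cdot D\chi_0.$$

### Proof of Theorem 1

Take $1<s<\min(p_0,p)$. Proposition 7(ii), (4.1) and (1.5) give
$$
\|u\|_{W^{2,p}}\lesssim\|f_1\|_{\mathcal X^p}+\|f_2\|_q+\|\varphi\|_{\Phi^p}+\|u\|_{W^{1,p}}+\sum_{\text{boxes}}\big[\,|u|+|Du|\,\big]_p. \tag{4.2}
$$
The same holds with any exponent in $(s,p)$ in place of $p$.

Extend $u$ to $\mathbb R^n$ by a Sobolev extension operator. For $V=u$ or $V=Du$,
$$
[V]_{p_2}^{p_2}\lesssim\int\big(|V|^{p_2}+|V|^{p_2-1}|DV|\big). \tag{4.3}
$$
Suppose that $u\in W^{2,p_1}$ with $s\le p_1<p$. Then $V\in L^{np_1/(n-1)}$. So the right side of (4.3) is finite for
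$$p_2=\min\Big\{p,\ 1+\frac n{n-1}(p_1-1)\Big\},$$
and (4.2) gives $u\in W^{2,p_2}$. After finitely many steps, $u\in W^{2,p}$.

Now (4.3), Young's inequality and interpolation bound the last two terms of (4.2) by $\delta\|u\|_{W^{2,p}}+C_\delta\|u\|_{L^1}$, for any $\delta>0$. Absorbing the first of these terms finishes the proof. ∎

### Proof of Theorem 2

Use Proposition 7(i) in the same localization. The weight $w_k$ is comparable to $w_0$ on each box and to $1$ on $\operatorname{supp}\chi_0$. For $1<q_1\le q$ we obtain
$$
\|D^2u\|_{L^{q_1}(w_k)}\lesssim\|f\|_{L^q(w_k)}+\|\varphi\|_{\Phi^q}+\|u\|_{W^{1,q_1}}. \tag{4.4}
$$
Put $q_2=\frac{2n}{2n-1}q_1$. Sobolev's inequality on Whitney cubes, followed by Hardy's inequality, gives
$$
\|V\|_{q_2}^{q_1}\lesssim\int_\Omega\big(d^{-1/2}|V|^{q_1}+d^{q_1-1/2}|DV|^{q_1}\big)\lesssim\int_\Omega\big(|V|^{q_1}+d^{1/2}|DV|^{q_1}\big). \tag{4.5}
$$
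Since $w_k\gtrsim d^{1/2}$, we can alternate (4.4) and (4.5), starting from $q_1=\min(p_0,q)$. After finitely many steps $u\in W^{1,q}$, and (4.4) has a finite right side for $q_1=q$.

By (4.5) and the interior Rellich theorem, the space $\{u\in W^{1,q}:D^2u\in L^q(w_k)\}$ embeds compactly in $W^{1,q}$. Ehrling's lemma then replaces $\|u\|_{W^{1,q}}$ by $\|u\|_{L^1}$ on the right. ∎

### Proof of Corollary 3

By Theorem 1, a solution with zero data lies in $W^{2,r}$ for all finite $r$, and hence in $C^1(\overline\Omega)$. By Aleksandrov's maximum principle, a positive maximum would be attained on $\partial\Omega$. At that point $\ell\cdot Du\ge0$ and $\sigma u>0$, a contradiction. The same applies to $-u$, so solutions are unique.

For existence, first let $f$ be bounded. Take a smooth field $Z$ with $Z\cdot\nu>0$. For $\delta>0$, the regular problem with field $\ell+\delta Z$ has a solution $u_\delta\in W^{2,p}$, since $b_0\le0$ and $\sigma>0$ [DL].

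As $\delta\to0$, the flow-box maps of $L+\delta Z$ converge in $C^1$ to those used above and stay bounded in $C^{1,1}$. The same holds for the graph functions $h_\delta$, and $\partial_th_\delta\ge0$. So the same cutoffs work for all small $\delta$, and the constants of Proposition 7 with $k=1$ are uniform. Hence
$$\|u_\delta\|_{W^{2,p}}\le C\big(\|f\|_\infty+\|\varphi\|_{\Phi^p}+\|u_\delta\|_{L^1}\big).$$
If $\|u_\delta\|_{L^1}$ were unbounded as $\delta\to0$, normalization and compactness would produce a nonzero solution with zero data. So a subsequence converges weakly to a solution of (1.1).

For general $f$, truncate $f_1$ and $f_2$. This does not increase their norms, and the truncations converge in $L^p$. Theorem 1 and the same compactness argument give a solution. ∎

## 5. Proof of Theorem 4

Let $h(t)=-|t|^{k+1}$ for $t<0$, $h=0$ on $[0,1]$, and $h(t)=(t-1)^{k+1}$ for $t>1$. Let $\Omega$ be a bounded $C^{k,1}$ domain that agrees with $\{\zeta>h(t)\}$ in a neighbourhood $O$ of the segment $[0,1]\times\{0\}$.

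Take $\vartheta\in C_c^\infty(O)$ with $0\le\vartheta\le1$ and $\vartheta=1$ near the segment. Put $L=\vartheta\partial_t+(1-\vartheta)Z$, with $Z$ smooth and $Z\cdot\nu>0$. Then $\gamma\ge0$, and $L=\partial_t$ on $\mathcal E$. So (B), (C) and $(H_k)$ hold.

Choose $\phi\in C_c^\infty(\mathbb R)$ with $\phi(0)=1$ and $\phi'(0)=-1$, and put
$$V(r_1,r_2)=e^{-r_1}\big[\phi(r_2)+r_1\big(\phi(r_2)+\phi'(r_2)\big)\big].$$
Then $V(r_1,0)=e^{-r_1}$, and $\partial_1V=\partial_2V$ at $r_1=0$. Let $z=\zeta-h(t)$, and let $\chi(y,\zeta)$ be a cutoff with small support, equal to $1$ near $0$. For large $\lambda$ define
$$
u_\lambda=\lambda^{-2}\chi(y,\zeta)\cos(\lambda y_1)\,V(\lambda z,\lambda h(t)).
$$
Then $\ell\cdot Du_\lambda=0$ on $\partial\Omega$, $\|u_\lambda\|_{L^1}\lesssim\lambda^{-3}$, and $|D^2u_\lambda|\lesssim e^{-\lambda z/2}$.

For $0<t<1$, the function $u_\lambda$ is $\chi$ times the harmonic function $\lambda^{-2}\cos(\lambda y_1)e^{-\lambda\zeta}$. The other values of $t$ in its support form a set $T_\lambda$ with $|T_\lambda|\lesssim\lambda^{-1/(k+1)}$. Therefore
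$$
|\Delta u_\lambda|\lesssim e^{-\lambda z/2}\big(\mathbf 1_{T_\lambda}(t)+\lambda^{-1}\big).
$$
For all $q>1$ and $\beta\ge0$ it follows that
$$
\int_\Omega|\Delta u_\lambda|^q\lesssim\lambda^{-1-\frac1{k+1}},\qquad\int_\Omega d^\beta|D^2u_\lambda|^q\approx\lambda^{-1-\beta}.
$$
Letting $\lambda\to\infty$ proves (b).

On the support of $u_\lambda$ we have $|h|\lesssim1/\lambda$, so $e^{-\lambda z/2}\lesssim e^{-\lambda|\zeta|/2}$. For every finite $r$, the $L^p_{y,\zeta}L^r_t$ norm of $\Delta u_\lambda$ is thus $o(\lambda^{-1/p})$. But $\|D^2u_\lambda\|_p\approx\lambda^{-1/p}$. This proves (c).

For (a), let $q=\frac{k+2}{k+1}p$ and $U_\lambda=\lambda^{1/p}u_\lambda$. Then $\|D^2U_\lambda\|_p\approx1$ and $\|\Delta U_\lambda\|_q\lesssim1$. Outside the layer $\{\lambda^{-2}<z<\lambda^{-1/2}\}$, both norms tend to zero. Choose $\lambda_j\ge2^j$ so that the layers are disjoint and these outside norms are at most $2^{-j}$. Set
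$$u=\sum_jj^{-1/p}\,U_{\lambda_j}.$$
The series converges in $W^{2,p_0}$ for every $p_0<p$, and $\ell\cdot Du=0$ on $\partial\Omega$. Since $\sum j^{-q/p}<\infty$, we have $\Delta u\in L^q$. Since $\sum j^{-1}=\infty$, we have $D^2u\notin L^p$.

For the last assertion, let $0<\beta<1$. Let $\Omega$ be smooth, with a flat boundary piece through $0$ carrying coordinates $x'=(t,y)$. Take cutoffs $\chi,\vartheta$ on that piece, with $\chi=1$ near $0$, $0\le\vartheta\le1$, and $\vartheta=1$ near $\operatorname{supp}\chi$. For small $\delta>0$ define on $\partial\Omega$
$$
g=y_1+\delta\chi|y_1|^{1+\beta},\qquad\ell=\vartheta\Big(\partial_t-\frac{g_t}{g_{y_1}}\partial_{y_1}\Big)+(1-\vartheta)\nu.
$$
Put $\varsigma=\operatorname{sgn}(y_1)|y_1|^\beta$. The quotient $g_t/g_{y_1}$ is $y_1$ times a smooth function of $(x',\varsigma)$. Since $y_1\partial_{y_1}\varsigma=\beta\varsigma$, it follows that $\ell\in C^{1,\beta}$. Also $\gamma\ge0$, and (C) holds because the $t$-component of $\ell$ equals $1$ on $\mathcal E$.

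Let $u$ be the harmonic function with boundary values $g$. Then $\ell\cdot Du$ vanishes near $\operatorname{supp}\chi$ and is smooth elsewhere, so the data are smooth. However, $u\in W^{2,p}$ if and only if $g\in W^{2-1/p,p}$, that is, if and only if $p<2/(1-\beta)$. ∎

## References

[A] S. Alinhac, Existence d'ondes de raréfaction pour des systèmes quasi-linéaires hyperboliques multidimensionnels, *Comm. Partial Differential Equations* 14 (1989).

[BM] A. Barton, S. Mayboroda, Layer potentials and boundary-value problems for second order elliptic operators with data in Besov spaces, *Mem. Amer. Math. Soc.* 243 (2016).

[CFL] F. Chiarenza, M. Frasca, P. Longo, Interior $W^{2,p}$ estimates for nondivergence elliptic equations with discontinuous coefficients, *Ricerche Mat.* 40 (1991).

[DP] G. Di Fazio, D. K. Palagachev, Oblique derivative problem for elliptic equations in non-divergence form with VMO coefficients, *Comment. Math. Univ. Carolin.* 37 (1996), 537–556.

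[DL] H. Dong, Z. Li, On the $W^2_p$ estimate for oblique derivative problem in Lipschitz domains, arXiv:1808.02124.

[GS1] P. Guan, E. Sawyer, Regularity estimates for the oblique derivative problem, *Ann. of Math.* 137 (1993).

[GS2] P. Guan, E. Sawyer, Regularity estimates for the oblique derivative problem on non-smooth domains I, II, *Chinese Ann. Math. Ser. B* 16 (1995) and 17 (1996).

[H] L. Hörmander, Pseudo-differential operators and non-elliptic boundary problems, *Ann. of Math.* 83 (1966).

[MPV] A. Maugeri, D. K. Palagachev, C. Vitanza, Oblique derivative problem for uniformly elliptic operators with VMO coefficients and applications, *C. R. Acad. Sci. Paris Sér. I* 327 (1998), 53–58.

[P1] D. K. Palagachev, $W^{2,p}$-a priori estimates for the neutral Poincaré problem, arXiv:1110.2469.

[P2] D. K. Palagachev, Neutral Poincaré problem in $L^p$-Sobolev spaces: regularity and Fredholmness, *Int. Math. Res. Not.* (2006).

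[W] B. Winzell, A boundary value problem with an oblique derivative, *Comm. Partial Differential Equations* 6 (1981).
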